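\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Even}{Even}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\title{Continuous reducibility and dimension of regular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schlicht proved that a metric space of positive small inductive dimension has uncountably many Borel subsets that are pairwise incomparable under continuous reducibility. We show that every regular space of positive small inductive dimension, and every space of positive covering dimension, has continuum many pairwise incomparable locally closed subsets. As an application, a metrizable space has such a family if and only if its covering dimension is positive.

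The theorem fails for Hausdorff spaces, for the large inductive dimension, and for locally closed sets with locally closed complements. We also show that under determinacy, no antichain in a totally disconnected Polish space can be indexed by the sets of reals. This answers the three questions at the end of Schlicht's paper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continuous reducibility compares the complexity of subsets of a topological space. On the Borel subsets of a zero-dimensional Polish space it is almost a well-order, and the resulting hierarchies have been classified \cite{CMS}. This paper is about the extent to which that picture depends on the dimension.

\begin{definition}
Let $A$ and $B$ be subsets of a topological space $X$.
\begin{enumerate}
\item We write $A\leq B$, and say that $A$ \emph{reduces} to $B$, if there is a continuous $F\colon X\to X$ with $A=F^{-1}[B]$. The classes of mutual reducibility are called \emph{degrees}.
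\item An \emph{antichain} is a family of subsets of $X$ none of which reduces to another.
\item $X$ satisfies the \emph{semi-linear ordering principle} $\mathsf{SLO}$ if $A\leq B$ or $B\leq X\setminus A$ whenever $A$ and $B$ are Borel.
\end{enumerate}
\end{definition}

Under $\mathsf{SLO}$, incomparable Borel sets $A$ and $B$ are such that $B$ and $X\setminus A$ have the same degree. So an antichain of Borel sets has at most two members.

We need two notions of positive dimension. A clopen set \emph{separates} $S$ from $R$ if it contains $S$ and is disjoint from $R$.

\begin{definition}
Let $X$ be a topological space.
\begin{enumerate}
\item $\ind X>0$ means that the clopen sets do not form a base of $X$.
\item $\dim X>0$ means that for some continuous $f\colon X\to[0,1]$, no clopen set separates $f^{-1}[\{0\}]$ from $f^{-1}[\{1\}]$. Otherwise we write $\dim X=0$.
\end{enumerate}
\end{definition}

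The first condition says that the small inductive dimension is positive. For Tychonoff spaces, the second says that the covering dimension is positive \cite[Sections 6.2 and 7.1]{Eng}, and it follows from the first. The two agree for separable metrizable spaces, but Roy \cite{Roy} constructed a complete metric space with a clopen base and covering dimension $1$.

Schlicht \cite[Theorem 1.5]{Sch} proved that every metric space with $\ind X>0$ has an uncountable antichain of Borel sets. His proof gives continuum many \emph{locally closed} sets, that is, intersections of an open and a closed set. More is known for particular spaces, such as the real line \cite{IST} and the Scott domain \cite{DV}, and \cite{MSS} studies quasi-Polish spaces. To our knowledge, however, Schlicht's theorem has remained the most general result of its kind. He raised the following problem.

\begin{question}[{\cite[Question 6.2]{Sch}}]
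Is there an uncountable antichain of Borel sets in every regular space with $\ind X>0$?
\end{question}

One difficulty is that on a regular space every continuous real-valued function may be constant, so that nothing can take the place of the distance from a point. Our main result, proved as Theorem \ref{main again}, gives a positive answer. It also covers spaces such as Roy's.

\begin{theorem}\label{main}
Suppose that $X$ is a regular space with $\ind X>0$, or any space with $\dim X>0$. Then $X$ has an antichain of continuum many locally closed sets.
\end{theorem}

For metrizable spaces this identifies the exact dividing line, without any assumption of separability or completeness. The following is proved as Theorem \ref{char again}.

\begin{theorem}\label{char}
For a metrizable space $X$, the following are equivalent.
\begin{enumerate}
\item $\dim X=0$.
\item The locally closed subsets of $X$ have at most seven degrees.
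\item Every antichain of locally closed sets has at most two members.
\item Every antichain of locally closed sets has fewer than continuum many members.
\end{enumerate}
If $X$ is completely metrizable, they are also equivalent to $\mathsf{SLO}$.
\end{theorem}

Theorem \ref{main} is optimal in several respects. A second countable space has at most continuum many Borel sets. Regularity cannot be weakened to the Hausdorff property, and the large inductive dimension cannot be used in place of $\ind$ (Remarks \ref{hausdorff} and \ref{plank}). Nor can the complexity of the sets be lowered to the next class of the difference hierarchy. This is shown by the next result, proved in Section \ref{sec interval}, which answers \cite[Question 6.1]{Sch} negatively.

\begin{theorem}\label{interval}
In $[0,1]$, every antichain of locally closed sets with locally closed complements is countable.
\end{theorem}

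For locally compact metric spaces of positive dimension, Schlicht \cite[Theorem 1.8]{Sch} also found a definable antichain indexed by all sets of reals. He asked whether the same is possible in all Polish spaces of positive dimension \cite[Question 6.3]{Sch}. Call a space \emph{totally disconnected} if its clopen sets separate points. We prove the following in Section \ref{sec td}.

\begin{theorem}\label{td}
Let $X$ be a totally disconnected Polish space.
\begin{enumerate}
\item The members of an antichain of Borel subsets of $X$ have bounded Borel rank.
\item In $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$, every nonempty antichain of subsets of $X$ is a surjective image of $\RR$. In particular, $\mathcal P(\RR)$ does not inject into it.
\end{enumerate}
\end{theorem}

Complete Erd\H{o}s space is Polish, totally disconnected and of dimension $1$ \cite{DvM}. So under determinacy the answer to the third question is negative. Apart from Theorem \ref{td}(b), we work in $\mathsf{ZFC}$.

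Section \ref{sec main} contains the proofs of Theorems \ref{main} and \ref{char}, up to three lemmas that are proved in Section \ref{sec aux}. The upper bounds are in Section \ref{sec bounds}, the counterexamples in Section \ref{sec remarks}, and two open problems in Section \ref{sec questions}.

\section{Incomparable locally closed sets}\label{sec main}

Our starting point is the idea of \cite{Sch}. One colors nested layers alternately, codes information by attaching each boundary to the inner or to the outer layer, and extracts clopen sets from a supposed reduction. We record the boundaries by a height function, as is customary for homomorphisms of oriented paths (see \cite{HN}). The main new step is a dichotomy. Either layers can be subdivided indefinitely, and then we use one infinite pattern. Or there are long finite systems of layers that cannot be lengthened, and then we use infinitely many finite patterns.

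Throughout this section and Section \ref{sec tight}, $X$ is an arbitrary topological space unless stated otherwise. We abbreviate $\{x\mid \ell(x)<n\}$ by $\{\ell<n\}$, and similarly for other conditions.

\begin{definition}
An integer-valued function is \emph{slow} if every point has a neighborhood on which its values lie in a set of the form $\{i,i+1\}$.

For open $S,R\subseteq X$, let $\delta(S,R)\in\NN\cup\{\infty\}$ be the supremum of those $N$ for which some slow function $X\to\{0,\dots,N\}$ equals $0$ on $S$ and $N$ on $R$.
\end{definition}

By truncation, such a function exists for every finite $N\leq\delta(S,R)$. The quantity $\delta(S,R)$ is symmetric, and it does not decrease when $S$ and $R$ shrink. If $S$ and $R$ lie in a clopen subspace, it can be computed in that subspace. For slow $\ell\colon X\to\ZZ$ we have
\begin{equation}\label{closure}
\overline{\{\ell\leq i\}}\subseteq\Int\{\ell\leq i+1\}.
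\end{equation}

\begin{definition}
A \emph{ladder} is a sequence $\langle U_n\mid n\geq1\rangle$ of open sets with $\overline{U_n}\subseteq U_{n+1}$. A set is \emph{bounded} if it lies in some $U_n$. The ladder is
\begin{enumerate}
\item \emph{essential} if no bounded clopen subset of $X$ contains $U_1$;
\item \emph{strongly essential} if no countable family of bounded clopen subsets of $X$ covers $U_1$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{walk} is a function $w\colon\NN\to\ZZ$ with $w(0)=0$ and $|w(i+1)-w(i)|=1$ for all $i$. An $\NN$-valued function $\ell$ \emph{follows} $w$ if $\ell$ is slow and $w\circ\ell$ is upper semicontinuous. We write $\Even(\ell)$ for the set of points at which $\ell$ is even.
\end{definition}

Thus if $\ell$ follows $w$, then near any point $x$ it takes at most one value $i\neq\ell(x)$, and this value satisfies $|i-\ell(x)|=1$ and $w(i)=w(\ell(x))-1$.

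\begin{lemma}\label{follow}
Let $w$ be a walk.
\begin{enumerate}
\item If $\langle U_n\rangle$ is a ladder with union $O$, then some $\ell\colon O\to\NN$ follows $w$ and satisfies $U_n\subseteq\{\ell<n\}\subseteq\overline{U_n}$ for all $n\geq1$. Moreover $\delta(U_k,X\setminus\overline{U_{k+N}})\geq N$ for all $k,N\geq1$.
\item If $\delta(S,R)\geq N\geq1$, then some $\ell\colon X\to\{0,\dots,N\}$ follows $w$ and equals $0$ on $S$ and $N$ on $R$.
\item If $\ell$ has open domain and follows $w$, then $\Even(\ell)$ is locally closed in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $\ell$ by letting $\{\ell<n\}$ be $U_n$ if $w(n)>w(n-1)$, and $\overline{U_n}$ otherwise. Put $U_0=\emptyset$. A point of $O$ that is on the boundary of no $U_n$ lies in one of the open sets $U_n\setminus\overline{U_{n-1}}$, and $\ell$ is constant there. A point $x$ on the boundary of $U_n$ lies in the open set $U_{n+1}\setminus\overline{U_{n-1}}$. On this set $\ell$ takes values in $\{n-1,n\}$, and $\ell(x)$ is the one at which $w$ is larger. So $\ell$ follows $w$. The last assertion is witnessed by $\min(N,\max(0,\ell-k))$, extended by the value $N$ outside $O$.

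(b) Let $\ell_0$ witness $\delta(S,R)\geq N$. By \eqref{closure}, the sets $U_n=\Int\{\ell_0<n\}$ form a ladder. Since $S$ and $R$ are open, we have $S\subseteq U_1$ and $\overline{U_N}\cap R=\emptyset$. Also $U_{N+1}=X$. Now apply (a).

(c) Near a point $x\in\Even(\ell)$, the set $\Even(\ell)$ agrees with $\{w\circ\ell\geq w(\ell(x))\}$, which is relatively closed. A set that is relatively closed in a neighborhood of each of its points is locally closed.
\end{proof}

Reductions between such sets are controlled by the following graphs.

\begin{definition}
For walks $w$ and $v$, let $G(w,v)$ be the graph on $\NN\times\NN$ in which $(i,j)$ and $(i',j')$ are adjacent if
\[|i-i'|=|j-j'|=1\quad\text{and}\quad w(i')-w(i)=v(j')-v(j).\]
\end{definition}

Note that $w(i)-v(j)$ is constant on each connected component of $G(w,v)$.

\begin{lemma}\label{pair}
Let $\ell,k\colon Y\to\NN$ follow $w$ and $v$ respectively, and suppose that $\Even(\ell)=\Even(k)$. Let $\pi(y)=(\ell(y),k(y))$. Then every point of $Y$ has a neighborhood whose image under $\pi$ is one vertex or two adjacent vertices of $G(w,v)$.
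\end{lemma}

\begin{proof}
On a small neighborhood of $x$, the function $\ell$ takes at most one value $i\neq\ell(x)$, and $k$ takes at most one value $j\neq k(x)$. By parity, a point $y$ of this neighborhood satisfies $\ell(y)=\ell(x)$ exactly when $k(y)=k(x)$. So the only possible value of $\pi$ other than $\pi(x)$ is $(i,j)$. If it occurs, then $w(i)-w(\ell(x))=-1=v(j)-v(k(x))$, so it is adjacent to $\pi(x)$.
\end{proof}

We will apply this to functions $k=\ell'\circ F$ with $F$ continuous. Such a function follows every walk that $\ell'$ follows. Fix a family $\mathcal I$ of continuum many infinite sets of positive integers, any two of which have finite intersection.

\begin{lemma}\label{infinite}
If $X$ has a strongly essential ladder, then it has an antichain of continuum many locally closed sets.
\end{lemma}

\begin{proof}
For $I\in\mathcal I$ define a walk $w_I$ in stages $n\geq1$. In stage $n$ it moves monotonically from $0$ to $2^n$ if $n\in I$, and to $-2^n$ otherwise, and then monotonically back to $0$. The time $t_n$ at which it reaches the turning point of stage $n$ does not depend on $I$.

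Let $I,J\in\mathcal I$ be distinct. We first show that every component of $G(w_I,w_J)$ is finite. Let $n\in I\setminus J$. Up to time $t_n$ we have $w_I\geq-2^{n-1}$ and $w_J\leq2^{n-1}$, while $w_I(t_n)=2^n$ and $w_J(t_n)=-2^n$. Hence
\[w_I(i)-w_J(j)\geq2^{n-1}\quad\text{whenever }\max(i,j)=t_n.\]
The left side is constant on a component. So for all large $n\in I\setminus J$, the component has no vertex with $\max(i,j)=t_n$. Since $\max(i,j)$ changes by at most $1$ along an edge, the component is finite.

Let $\langle U_n\rangle$ be a strongly essential ladder with union $O$. Take $\ell_I\colon O\to\NN$ following $w_I$ as in Lemma \ref{follow}(a), and let $A_I=\Even(\ell_I)$. This set is locally closed, and $U_1\subseteq A_I\subseteq O$.

Suppose that $A_I=F^{-1}[A_J]$ with $F$ continuous and $I\neq J$. The open set $Y=O\cap F^{-1}[O]$ contains $U_1$, and Lemma \ref{pair} applies to $\pi=(\ell_I,\ell_J\circ F)$ on $Y$. So $\pi^{-1}[Z]$ is clopen in $Y$ for each component $Z$ of $G(w_I,w_J)$. As $Z$ is finite, there is an $n$ with
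\[\pi^{-1}[Z]\subseteq\overline{U_n}\cap F^{-1}[\overline{U_n}]\subseteq Y.\]
The middle set is closed in $X$, so $\pi^{-1}[Z]$ is bounded and clopen in $X$. These countably many sets cover $U_1$, a contradiction.
\end{proof}

We turn to the other side of the dichotomy.

\begin{definition}
A pair $(S,R)$ of open sets is \emph{tight} if $\delta(S,R)$ is finite and $S$ cannot be covered by countably many clopen sets $C$ with $\delta(S\cap C,R\cap C)>\delta(S,R)$.
\end{definition}

The following combinatorial fact is proved in Section \ref{sec walks}.

\begin{lemma}\label{walks}
There are walks $v_n$, for $n\geq1$, such that if $m\neq n$ and $N\geq14(n+1)$, then $G(v_n,v_m)$ has no path of the form $(0,j_0),(1,j_1),\dots,(N,j_N)$.
\end{lemma}

\begin{lemma}\label{finite}
Let $W_n$, for $n\geq1$, be pairwise disjoint clopen subsets of $X$. Suppose that for each $n$ there is a tight pair $(S_n,R_n)$ of subsets of $W_n$ with $\delta(S_n,R_n)\geq14(n+1)$. Then $X$ has an antichain of continuum many locally closed sets.
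\end{lemma}

\begin{proof}
Put $N_n=\delta(S_n,R_n)$. By Lemma \ref{follow}(b), some $\ell_n\colon W_n\to\{0,\dots,N_n\}$ follows $v_n$ and equals $0$ on $S_n$ and $N_n$ on $R_n$. For $I\in\mathcal I$ let $A_I=\bigcup_{n\in I}\Even(\ell_n)$. This set is locally closed, because the $W_n$ are disjoint and open.

Suppose that $A_I=F^{-1}[A_J]$ with $F$ continuous and $I\neq J$. Fix $n\in I\setminus J$. Since $S_n\subseteq A_I$, the clopen sets $C_m=W_n\cap F^{-1}[W_m]$ with $m\in J$ cover $S_n$.

Fix $m\in J$. Lemma \ref{pair} applies to $\pi=(\ell_n,\ell_m\circ F)$ on $C_m$. For a vertex $p$ of $G(v_n,v_m)$, let $\rho(p)$ be the minimum of $N_n+1$ and the graph distance from $p$ to $\{0\}\times\NN$. Then $\rho\circ\pi$ is slow and vanishes on $S_n\cap C_m$. A vertex with first coordinate $N_n$ has distance at least $N_n$ from $\{0\}\times\NN$, and Lemma \ref{walks} excludes equality. So $\rho\circ\pi$ equals $N_n+1$ on $R_n\cap C_m$.

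Thus $\delta(S_n\cap C_m,R_n\cap C_m)>N_n$ for all $m\in J$, contrary to tightness.
\end{proof}

The dichotomy itself is the next lemma, which is proved in Section \ref{sec tight}.

\begin{lemma}\label{dichotomy}
Let $M\geq1$. Suppose that $S$ and $R$ are open, that $\delta(S,R)\geq2M$, and that no clopen set separates $S$ from $R$. Then $X$ has a strongly essential ladder or a tight pair $(P,Q)$ with $\delta(P,Q)\geq M$.
\end{lemma}

We can now prove the main result in a slightly more general form.

\begin{theorem}\label{main again}
Every space $X$ with an essential ladder has an antichain of continuum many locally closed sets. Such a ladder exists if $X$ is regular with $\ind X>0$, and also if $\dim X>0$.
\end{theorem}

\begin{proof}
We start with the second assertion. If $f$ witnesses $\dim X>0$, then the sets $U_n=\{f<1-2^{-n}\}$ form an essential ladder.

Suppose that $X$ is regular and $\ind X>0$. Choose a point $x$ and an open $O_0\ni x$ that contains no clopen neighborhood of $x$. Choose open sets $O_n\ni x$ with $\overline{O_{n+1}}\subseteq O_n$. Then the sets $U_n=X\setminus\overline{O_n}$, for $n\geq1$, form a ladder. It is essential, since the complement of a bounded clopen set containing $U_1$ would be a clopen neighborhood of $x$ inside $O_0$.

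Now let $\langle U_n\rangle$ be any essential ladder, with union $O$. By Lemma \ref{infinite}, we may assume that $X$ has no strongly essential ladder. Applied to the tails of $\langle U_n\rangle$, this shows that each $U_k$ is covered by countably many bounded clopen sets. So $O$ is the union of pairwise disjoint bounded clopen sets $V_j$, for $j\in\NN$.

We choose sets $W_n$ as in Lemma \ref{finite} among the $V_j$, by recursion. Suppose that $W_1,\dots,W_{n-1}$ have been chosen, and take $k$ such that they all lie in $U_k$. Put
\[M=14(n+1),\qquad S=U_k,\qquad R=X\setminus\overline{U_{k+2M}}.\]
By Lemma \ref{follow}(a), $\delta(S,R)\geq2M$.

Suppose that for every $j$, some clopen $C_j\subseteq V_j$ separates $S\cap V_j$ from $R\cap V_j$. Then $\bigcup_jC_j$ is clopen in $O$ and lies in $\overline{U_{k+2M}}\subseteq O$. So it is a bounded clopen subset of $X$ containing $U_1$, which is impossible.

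Hence for some $j$, no clopen set separates $S\cap V_j$ from $R\cap V_j$. This $V_j$ meets $R$, so it has not been chosen before. Let $W_n=V_j$ and apply Lemma \ref{dichotomy} in the space $W_n$. As $W_n$ is clopen, its strongly essential ladders and tight pairs have the same property in $X$. So we obtain a tight pair $(S_n,R_n)$ in $W_n$ with $\delta(S_n,R_n)\geq M$. This completes the recursion, and Lemma \ref{finite} gives the antichain.
\end{proof}

For the application to metrizable spaces we need a converse. It is a variant of the usual analysis of the lowest Wadge degrees, and is proved in Section \ref{sec seven}.

\begin{lemma}\label{seven}
If $X$ is metrizable and $\dim X=0$, then the locally closed subsets of $X$ have at most seven degrees, and no three of these are pairwise incomparable.
\end{lemma}

\begin{theorem}\label{char again}
Conditions {\upshape(a)--(d)} of Theorem \ref{char} are equivalent for every metrizable space $X$. If $X$ is completely metrizable, they are equivalent to $\mathsf{SLO}$.
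\end{theorem}

\begin{proof}
By Lemma \ref{seven}, (a) implies (b) and (c). Each of these implies (d), and (d) implies (a) by Theorem \ref{main again}. We have also seen that $\mathsf{SLO}$ implies (c).

It remains to recall why $\mathsf{SLO}$ holds if $X$ is a complete metric space with $\dim X=0$. A refining sequence of clopen partitions with mesh tending to $0$ identifies $X$ with the space of branches of a pruned tree on some set. Borel games on such trees are determined \cite[Theorem 20.5]{Kec}, so the proof of Wadge's lemma \cite[Theorem 21.14]{Kec} applies.
\end{proof}

\section{Auxiliary results}\label{sec aux}

Here we supply the proofs of Lemmas \ref{walks}, \ref{dichotomy} and \ref{seven}.

\subsection{Walks of bounded height}\label{sec walks}

Antichains of oriented paths of bounded height are well known, and much stronger results can be found in \cite{HN}. We give a direct construction of what we need.

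\begin{proof}[Proof of Lemma \ref{walks}]
Consider the three sequences
\[\sigma_1=(0,1,2,1,2,3,4,5),\quad\sigma_2=(0,1,2,3,2,3,4,5),\quad\sigma_3=(0,1,2,3,4,3,4,5).\]
Let $u^n$ be the infinite word $3\,(12)^n\,3\,121212\cdots$, with positions numbered from $0$. Adjacent letters of $u^n$ are different, and the letter $3$ occurs exactly at positions $0$ and $2n+1$. On the \emph{segment} $[7s,7s+7]$, let $v_n$ run through $\sigma_{u^n(s)}$, forwards if $s$ is even and backwards if $s$ is odd. Then $v_n$ takes values in $\{0,\dots,5\}$, and it takes the values $0$ and $5$ only at multiples of $7$.

Suppose that $(0,j_0),\dots,(N,j_N)$ is a path in $G(v_n,v_m)$ with $N\geq7(2n+2)$. The difference $v_n(i)-v_m(j_i)$ is constant. Since $v_n(0)=0$ and $v_n(7)=5$, the constant is $0$. So for $s\leq2n+1$, the numbers $j_{7s}$ and $j_{7s+7}$ are distinct multiples of $7$. As they are joined in seven steps, $i\mapsto j_i$ maps the $s$th segment monotonically onto a segment, say the $r_s$th. Comparing heights gives $u^m(r_s)=u^n(s)$.

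In particular $r_{s+1}\neq r_s$ for $s\leq2n$, so $j_i$ does not change direction up to time $7(2n+2)$. Hence $r_0$ and $r_{2n+1}$ are positions of the letter $3$ in $u^m$ at distance $2n+1$. This forces $m=n$.
\end{proof}

\subsection{Tight pairs and strongly essential ladders}\label{sec tight}

\begin{proof}[Proof of Lemma \ref{dichotomy}]
Assume that there is no tight pair $(P,Q)$ with $\delta(P,Q)\geq M$. In the claims, $P$ and $Q$ are arbitrary open sets.

\begin{claim}\label{c1}
If $\delta(P,Q)\geq M$ and $N\in\NN$, then $P$ is covered by countably many clopen sets $C$ with $\delta(P\cap C,Q\cap C)\geq N$.
\end{claim}

\begin{proof}
For $N\leq M$ take $C=X$. Suppose that we have such a cover for some $N\geq M$. We keep each member $C$ with $\delta(P\cap C,Q\cap C)>N$. For any other member $C$, the pair $(P\cap C,Q\cap C)$ is not tight. So $P\cap C$ is covered by countably many clopen $C'\subseteq C$ with $\delta(P\cap C',Q\cap C')>N$, and we replace $C$ by these sets. This gives a cover for $N+1$.
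\end{proof}

\begin{claim}\label{c2}
If $\delta(P,Q)\geq2m$, then there are open sets $P'\supseteq P$ and $Q'\supseteq Q$ with $P'\cup Q'=X$, $\delta(P',Q)\geq m$ and $\delta(Q',P)\geq m$.
\end{claim}

\begin{proof}
Let $\ell$ witness $\delta(P,Q)\geq2m$. Put $P'=\Int\{\ell\leq m\}$ and $Q'=\Int\{\ell\geq m\}$. These sets cover $X$ because $\ell$ is slow. The inequalities are witnessed by $\max(0,\ell-m)$ and $\max(0,m-\ell)$.
\end{proof}

\begin{claim}\label{c3}
If $\delta(P,Q)\geq2M$, then $\delta(P,Q)=\infty$.
\end{claim}

\begin{proof}
Fix $N$, and take $P'$ and $Q'$ from Claim \ref{c2} with $m=M$. Applying Claim \ref{c1} to $(P',Q)$ and to $(Q',P)$, we cover all of $X$ by countably many clopen sets $C$ with $\delta(P\cap C,Q\cap C)\geq N$. Since there are only countably many, we can shrink them to a clopen partition of $X$. The witnessing slow functions on the parts then combine to a witness for $\delta(P,Q)\geq N$.
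\end{proof}

By Claim \ref{c3}, $\delta(S,R)=\infty$. By Claims \ref{c2} and \ref{c3}, there are open sets $S'\supseteq S$ and $R'\supseteq R$ that cover $X$ and satisfy $\delta(S',R)=\delta(R',S)=\infty$.

Suppose that $S'$ is covered by countably many clopen sets disjoint from $R$, and that $R'$ is covered by countably many clopen sets disjoint from $S$. Then $X$ has a clopen partition in which no part meets both $S$ and $R$. The union of the parts that meet $S$ separates $S$ from $R$, contrary to the hypothesis. So by symmetry we may assume that $S'$ is not covered by countably many clopen sets disjoint from $R$.

Put $U_1=S'$. Given an open $U_n$ with $\delta(U_n,R)=\infty$, let $\ell$ witness $\delta(U_n,R)\geq2M+1$, and put $U_{n+1}=\Int\{\ell\leq1\}$. Then $\overline{U_n}\subseteq U_{n+1}$ by \eqref{closure}. Moreover $\max(0,\ell-1)$ witnesses $\delta(U_{n+1},R)\geq2M$, so $\delta(U_{n+1},R)=\infty$ by Claim \ref{c3}. This defines a ladder whose bounded sets are all disjoint from $R$. By the choice of $S'$, it is strongly essential.
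\end{proof}

\subsection{Metrizable spaces of covering dimension zero}\label{sec seven}

\begin{proof}[Proof of Lemma \ref{seven}]
Fix a compatible metric $d$. Disjoint closed sets are separated by clopen sets, so each closed set $C$ is the intersection of a sequence of clopen sets $C_k$. Let $g_C(x)$ be the least $k$ with $x\notin C_k$, and let $g_C(x)=\infty$ for $x\in C$. Then $g_C\colon X\to\NN\cup\{\infty\}$ is continuous. We prove three statements about an arbitrary $B\subseteq X$.

\emph{If $B$ is not open, then every closed set $C$ reduces to $B$.} Choose points $y_k\notin B$ converging to some $y_\infty\in B$, and use the map $x\mapsto y_{g_C(x)}$. Dually, if $B$ is not closed, then every open set reduces to $B$.

\emph{If $B$ is neither open nor closed, and $A$ and $X\setminus A$ are locally closed, then $A\leq B$.} Write $A=O\cap C$ and $X\setminus A=O'\cap C'$, with $O,O'$ open and $C,C'$ closed. Since $O\cup O'=X$, there is a clopen $W$ with $X\setminus O'\subseteq W\subseteq O$. Then $A\cap W$ is closed and $A\setminus W$ is open. Use a reduction of the first set to $B$ on $W$, and a reduction of the second on $X\setminus W$.

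\emph{If $X\setminus B$ is not locally closed, then every locally closed set $A$ reduces to $B$.} There is a point $y\notin B$ in the closure of $B\cap\overline{X\setminus B}$. Choose points $y_{k,\infty}\in B$ and $y_{k,j}\notin B$, for $k,j\in\NN$, with
\[d(y_{k,\infty},y)\leq2^{-k}\quad\text{and}\quad d(y_{k,j},y_{k,\infty})\leq2^{-k-j}.\]
Write $A=C\setminus C'$ with $C,C'$ closed. Map $C'$ to $y$, and map every other point $x$ to $y_{g_{C'}(x),g_C(x)}$. This is a continuous reduction of $A$ to $B$.

Now divide the locally closed sets into seven classes: $\{\emptyset\}$, $\{X\}$, the other clopen sets, the other open sets, the other closed sets, the other sets with locally closed complement, and the rest. A clopen set reduces to every set other than $\emptyset$ and $X$. Together with the three statements, this shows that the members of a class have the same degree. It also shows that any two classes are comparable, except for the first and second, and the fourth and fifth.
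\end{proof}

\section{Bounds on antichains}\label{sec bounds}

\subsection{The unit interval}\label{sec interval}

Let $\Lambda$ be the linear order $\omega+\omega^*$, and let $Q$ be a finite set. For colorings $f,g\colon\Lambda^{<\omega}\to Q$, an \emph{embedding} of $f$ into $g$ is a map $\varphi\colon\Lambda^{<\omega}\to\Lambda^{<\omega}$ with $g\circ\varphi=f$ and the following property. For each $s$ there is a strictly increasing $\theta_s\colon\Lambda\to\Lambda$ such that $\varphi(s\lambda)$ extends $\varphi(s)\theta_s(\lambda)$ for all $\lambda\in\Lambda$. Here juxtaposition denotes concatenation. Note that $\theta_s$ necessarily maps $\omega$ into $\omega$ and $\omega^*$ into $\omega^*$.

K\v{r}\'i\v{z} \cite{Kri} proved that trees of height at most $\omega$, colored in a better-quasi-order and with scattered linear orders on their sets of immediate successors, are better-quasi-ordered by embeddability. See also the account of structured trees in \cite{McK}. We use the following special case.

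\begin{theorem}[K\v{r}\'i\v{z}]\label{kriz}
For every sequence of colorings $f_n\colon\Lambda^{<\omega}\to Q$ there are $m<n$ such that $f_m$ embeds into $f_n$.
\end{theorem}

Let $\K$ be the family of closed subsets of $[0,1]$ that contain $0$ and $1$. For $K,L\subseteq[0,1]$, write $K\preceq L$ if $K=F^{-1}[L]$ for some continuous $F\colon[0,1]\to[0,1]$ that fixes $0$ and $1$. The next proof turns a continuous embedding into a surjection in the opposite direction, a device used for countable linear orders in \cite{CCM}.

\begin{lemma}\label{wqo}
For every sequence $\langle K^n\rangle$ in $\K$ there are $m<n$ with $K^n\preceq K^m$. That is, $\succeq$ is a well-quasiorder on $\K$.
\end{lemma}

\begin{proof}
We first code each $K\in\K$ by a coloring. A \emph{piece} of $K$ is a relatively clopen set that is the intersection of $K$ with an interval. We define pieces $K_s$ for $s\in\Lambda^{<\omega}$, starting with $K_\emptyset=K$. If $K_s$ is empty, then so is every $K_{s\lambda}$. Otherwise choose a connected component $c_s$ of $K_s$ as follows. Take the component of $0$ if $0\in K_s$; failing that, the component of $1$ if $1\in K_s$; and failing that, a component nearest to the midpoint of $[\min K_s,\max K_s]$.

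The part of $K_s$ to the left of $c_s$ is either a piece, or the union of a sequence of nonempty pieces that lie one to the right of another and converge to $\min c_s$. Let the sets $K_{s\lambda}$, for $\lambda\in\omega$, list these pieces from left to right, followed in the first case by empty sets. Treat the part to the right of $c_s$ symmetrically, using $\omega^*$.

If $|s|\geq2$, then $K_s$ contains neither $0$ nor $1$. So the diameter of $K_s$ is at most $2^{2-|s|}$. Hence each component of $K$ is either $c_s$ for a unique $s$, or a singleton $\bigcap_nK_{z\restriction n}$ for a unique $z\in\Lambda^\omega$. Let the color of $s$ record whether $K_s$ is empty and, if it is not, whether $c_s$ is a singleton, whether $0\in c_s$, and whether $1\in c_s$.

By Theorem \ref{kriz}, it suffices to show that $K\preceq L$ whenever there is an embedding $\varphi$ of the coloring of $L$ into that of $K$. Write $L_s$ and $d_s$ for the pieces and the chosen components of $L$. Define $e\colon L\to K$ by mapping each $d_s$ onto $c_{\varphi(s)}$ by the increasing affine bijection, and each singleton $\bigcap_nL_{z\restriction n}$ onto $\bigcap_nK_{\varphi(z\restriction n)}$. Then $e$ fixes $0$ and $1$, maps components onto components, and satisfies $e[L_s]\subseteq K_{\varphi(s)}$. It is strictly increasing, as one sees by considering the longest $s$ for which $L_s$ contains two given points.

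The map $e$ is continuous at the points $\bigcap_nL_{z\restriction n}$ by the bound on diameters. If $\min d_s$ is a limit from the left of points of $L$, then all $L_{s\lambda}$ with $\lambda\in\omega$ are nonempty. So the sets $K_{\varphi(s)\theta_s(\lambda)}$ are nonempty, and therefore converge to $\min c_{\varphi(s)}$. The same argument applies at $\max d_s$. Thus $e$ is continuous.

Put $F=e^{-1}$ on the compact set $e[L]$. The components of $[0,1]\setminus e[L]$ are the intervals $(e(a),e(b))$, where $(a,b)$ is a component of $[0,1]\setminus L$. Since $e(a)$ and $e(b)$ lie in different components of $K$, such an interval contains a component $(p,q)$ of $[0,1]\setminus K$. On $[e(a),e(b)]$ put
\[F(x)=\begin{cases}
a+(b-a)\dist(x,K)&\text{if }x\leq p,\\
a+(b-a)\frac{x-p}{q-p}&\text{if }p\leq x\leq q,\\
b-(b-a)\dist(x,K)&\text{if }x\geq q.
\end{cases}\]
This maps $[e(a),e(b)]$ continuously into $[a,b]$, and $F(x)\in\{a,b\}$ exactly when $x\in K$. For each $\varepsilon>0$, only finitely many of the intervals $(a,b)$ are longer than $\varepsilon$, so $F$ is continuous on $[0,1]$. It witnesses $K\preceq L$.
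\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Suppose that $A$ and its complement are locally closed. Then every point has a neighborhood in which $A$ is relatively closed or relatively open. By compactness, we can divide $[0,1]$ into finitely many closed intervals, on each of which the trace of $A$ or of its complement is closed. If this closed set is nonempty, we subdivide the interval at its minimum and its maximum.

After each of the resulting intervals is rescaled to $[0,1]$, the trace of $A$ or of its complement on it belongs to $\K'=\K\cup\{\{0\},\{1\}\}$. So $A$ is described by a sequence $(K^1,\dots,K^r)$ in $\K'$, together with $r$ signs that indicate where the complement is taken.

Suppose that $B$ is described by $(L^1,\dots,L^r)$ with the same signs, and that $K^i\preceq L^i$ for all $i$. The witnessing maps fix the endpoints, so they combine to a reduction of $A$ to $B$. By Lemma \ref{wqo}, $\succeq$ is a well-quasiorder on $\K'$, and hence so is its coordinatewise extension to $(\K')^r$. Thus an antichain has only finitely many members for each of the countably many sequences of signs.
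\end{proof}

\subsection{Totally disconnected Polish spaces}\label{sec td}

\begin{proof}[Proof of Theorem \ref{td}]
We may assume that $X$ is nonempty. The complement of the diagonal in $X^2$ is Lindel\"of, so countably many clopen sets separate the points of $X$. This gives a continuous injection $\iota\colon X\to2^\NN$. Fix also a continuous bijection $p\colon Z\to X$, where $Z\subseteq\NN^\NN$ is closed \cite[Theorem 7.9]{Kec}. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, $\iota$ and $p$ map Borel sets to Borel sets.

Fix a member $A$ of the antichain, and let $B$ be any other member. If a continuous $g\colon2^\NN\to Z$ reduced $\iota[A]$ to $p^{-1}[B]$, then $p\circ g\circ\iota$ would reduce $A$ to $B$. We now use Wadge's lemma, which holds for Borel sets \cite[Theorem 21.14]{Kec} and, under $\mathsf{AD}$, for all sets. It yields a continuous $h\colon Z\to2^\NN$ that reduces $p^{-1}[B]$ to $2^\NN\setminus\iota[A]$. Hence
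\[B=(h\circ p^{-1})^{-1}\bigl[2^\NN\setminus\iota[A]\bigr].\]
The maps $h\circ p^{-1}$ are all $\boldsymbol\Sigma^0_\xi$-measurable for one fixed $\xi<\omega_1$, which proves (a). The maps $h$ are coded by reals, which gives the surjection in (b). The last assertion follows by Cantor's theorem.
\end{proof}

\section{Further remarks}\label{sec remarks}

The following examples show that the hypotheses of Theorems \ref{main} and \ref{char} are needed. Given a set $A$, the \emph{color} of a point tells whether it belongs to $A$.

\begin{remark}\label{hausdorff}
\emph{There is a countable, second countable Hausdorff space with $\ind X>0$ that has only finitely many degrees.} For countable $T_0$ counterexamples to Schlicht's theorem, see \cite[Remark 5.35]{MSS}.

Add a point $q$ to the product $\NN\times(\NN\cup\{\infty\})$, where $\NN\cup\{\infty\}$ is a convergent sequence. Give $q$ the basic neighborhoods $\{q\}\cup\{(n,k)\mid n\geq N,\ k<\infty\}$. Every closed neighborhood of $q$ contains points $(n,\infty)$, so $\ind X>0$.

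Given $A$, let the type of the $n$th column consist of the color of $(n,\infty)$, the set of colors of the points $(n,k)$ with $k<\infty$, and the set of colors that occur infinitely often among them. Let the type of $A$ consist of the color of $q$, the set of types of columns, and the set of types of columns that occur infinitely often. There are finitely many types of sets.

Suppose that $A$ and $B$ have the same type. Choose $\sigma\colon\NN\to\NN$ tending to infinity such that column $n$ has the same type for $A$ as column $\sigma(n)$ has for $B$. Choose $\tau_n\colon\NN\to\NN$ tending to infinity such that $(n,k)\mapsto(\sigma(n),\tau_n(k))$ preserves colors. Extended by $(n,\infty)\mapsto(\sigma(n),\infty)$ and $q\mapsto q$, this map is a continuous reduction of $A$ to $B$.
\end{remark}

The large inductive dimension of a space is positive if some two disjoint closed sets are not separated by a clopen set. For normal spaces this is equivalent to $\dim X>0$, so Theorem \ref{main} applies. It does not apply without normality.

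\begin{remark}\label{plank}
\emph{There is a Tychonoff space of positive large inductive dimension that has only finitely many degrees.}

We modify the Dieudonn\'e plank. Add to the discrete space $\NN$ a point $u$ whose neighborhoods are given by a free ultrafilter $\mathcal U$. Add to the discrete space $\omega_1$ a point $v$ whose neighborhoods are cocountable. Let $X$ be the product of the two spaces, with $(u,v)$ removed. Every open set containing $\NN\times\{v\}$ contains some $\NN\times\{\alpha\}$, so its closure meets $\{u\}\times\omega_1$. Hence no clopen set separates these two disjoint closed sets.

The columns $\{n\}\times(\omega_1\cup\{v\})$ and the rows $(\NN\cup\{u\})\times\{\alpha\}$ form an open cover of $X$. Given $A$, the type of a column consists of the color of its limit point and the set of colors that occur in it uncountably often. The type of a row consists of the color of its limit point and the color of $\mathcal U$-most of its points. The type of $A$ consists of the set of colors in $X$, the set of types of columns, the type of $\mathcal U$-most columns, the set of types of rows, and the set of types of rows that occur uncountably often.

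Suppose that $A$ and $B$ have the same type. Choose maps $\sigma\colon\NN\to\NN$ and $\tau\colon\omega_1\to\omega_1$ that send columns and rows for $A$ to ones of the same type for $B$. We can arrange that $\sigma(n)=n$ for $\mathcal U$-most $n$, and that $\tau(\alpha)\geq\alpha$ for all but countably many $\alpha$. Put $F(n,v)=(\sigma(n),v)$ and $F(u,\alpha)=(u,\tau(\alpha))$. Let $F(n,\alpha)$ be $(\sigma(n),\tau(\alpha))$ if this point has the required color. Otherwise let it be a point $(\sigma(n),\beta)$ of that color with $\alpha\leq\beta<\omega_1$ if there is one, and any point of that color if there is none.

In each row, the first case applies to $\mathcal U$-most points. In each column, all but countably many points $(n,\alpha)$ are sent to some $(\sigma(n),\beta)$ with $\beta\geq\alpha$. So $F$ is continuous, and it reduces $A$ to $B$.
\end{remark}

\begin{remark}
\emph{Theorem \ref{char} fails without metrizability.} Add to each discrete space $\omega_n$ a point $p_n$ whose neighborhoods have bounded complement. The topological sum $X$ of these spaces is normal and satisfies $\dim X=0$. Consider the closed sets $A_I=\{p_n\mid n\in I\}$ for $I\in\mathcal I$. A reduction of $A_I$ to $A_J$ sends each $p_n$ with $n\in I$ to some $p_m$ with $m\in J$. It then maps a final segment of $\omega_n$ into $\omega_m$ by a function that tends to $p_m$. Since both cardinals are regular, $m=n$. So the sets $A_I$ form an antichain.
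\end{remark}

\section{Questions}\label{sec questions}

Theorem \ref{interval} rules out uncountable antichains at the lower level of complexity, but it leaves room for infinite ones.

\begin{question}
Does every metric space of positive dimension have an infinite antichain of locally closed sets with locally closed complements?
\end{question}

For Polish spaces, there remains a gap between \cite[Theorem 1.8]{Sch} and Theorem \ref{td}.

\begin{question}
Assume $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$. Which Polish spaces have an antichain into which $\mathcal P(\RR)$ injects? Is it enough that the space is not totally disconnected?
\end{question}

\end{document}
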